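\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Toric vector bundles and their mirror special Lagrangian multi-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Suen showed that Lagrangian multi-sections are mirror to toric vector bundles, and obtained the converse in rank 2 on the projective plane. We prove the converse in every rank on every smooth projective toric variety of dimension at least 2. Our multi-sections may be singular in codimension 2, and we use the sheaf-theoretic model of the Fukaya category. We then prove a Thomas-Yau correspondence in all ranks: the multi-section can be chosen special if and only if the bundle is an iterated extension of stable toric vector bundles of one slope, and it is then unique. On surfaces, ``special'' refers to the special Lagrangian equation itself, and in higher dimensions to its large volume limit.
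\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_\Sigma$ be a smooth projective toric variety of dimension $n\ge2$ over a field $\Bbbk$. Its equivariant homological mirror symmetry, due to Fang-Liu-Treumann-Zaslow \cite{FLTZ1,FLTZ2}, consists of equivalences
$$\mathcal{P}erf_T(X_\Sigma)\xrightarrow{\ \kappa\ }Sh_{cc}(M_\R,\Lambda_\Sigma)\longrightarrow\mathcal{F}uk(Y,\Lambda_\Sigma).$$
In this diagram,
\begin{itemize}
\item $Y=T^*M_\R=M_\R\times N_\R$, and the projection to $N_\R$ is the SYZ fibration;
\item $\Lambda_\Sigma=\bigcup_{\tau\in\Sigma}(\tau^\perp+M)\times(-\tau)$ constrains the singular supports of sheaves and the ends of Lagrangians;
\item $\kappa$ is the coherent-constructible correspondence.
\end{itemize}

Line bundles correspond to Lagrangian sections, and bundles of higher rank are expected to correspond to multi-sections. Oh and Suen \cite{OS} proved that a tautologically unobstructed, canonically graded, admissible multi-section is mirror to a toric vector bundle. In the other direction, they treated rank 2 bundles on $\mathbb P^2$. They also built multi-sections with prescribed ends over 2-dimensional fans, under a genericity condition. This leaves the following question.

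\begin{question}\label{q1}
Is every toric vector bundle mirror to a Lagrangian multi-section?
\end{question}

Mirror symmetry makes a finer prediction. Leung-Yau-Zaslow \cite{LYZ} matched the special Lagrangian equation for sections with a deformation of the Hermitian Yang-Mills equation for line bundles. Thomas-Yau \cite{TY} and Joyce \cite{Jo} conjectured that special Lagrangian representatives are governed by stability.

\begin{question}\label{q2}
Which toric vector bundles are mirror to special Lagrangian multi-sections?
\end{question}

We answer both questions in every rank and dimension. Singularities are expected in the Thomas-Yau problem, so we work with multi-sections that are continuous over all of $N_\R$ and are smooth coverings outside codimension 2. We regard them as objects of Tamarkin's category, the sheaf-theoretic model of the Fukaya category. The definitions are in Section \ref{sec:LMS}.

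\begin{theorem}[=Theorem \ref{thm:A}]\label{introA}
Every toric vector bundle $\cE$ of rank $r$ on $X_\Sigma$ is mirror to a brane on a reduced admissible Lagrangian multi-section of degree $r$. Its ends are those prescribed by the tropical Lagrangian multi-section of $\cE$.
\end{theorem}

Now fix an arbitrary toric K\"ahler form $\omega$, with convex potential $\psi$ on $N_\R$. We call a multi-section \emph{special} if its sheets $d\varphi$ satisfy $\sum\psi^{ij}\partial_i\partial_j\varphi=c$ for a single constant $c$.

\begin{theorem}[=Theorem \ref{thm:B}]\label{introB}
A toric vector bundle is mirror to a brane on a special admissible Lagrangian multi-section if and only if it is an iterated extension of $\omega$-stable toric vector bundles of the same slope. The special multi-section is determined by the bundle and $\omega$.
\end{theorem}

For $n=2$ the equation is exactly the special Lagrangian equation of the semi-flat mirror, with a $B$-field fixed by the slope (Remark \ref{rem:slag}). So we obtain the following.

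\begin{corollary}
On a smooth projective toric surface, every stable toric vector bundle, of any rank, is mirror to a brane on a unique admissible multi-section that is special Lagrangian of phase zero.
\end{corollary}

\begin{remark}
We do not claim that the multi-sections are smooth immersions as in \cite{OS}, and we do not construct Floer theory for them. For $n\ge3$ we solve the large volume limit of the special Lagrangian equation, which is mirror to the Hermitian Yang-Mills equation. We do not solve the fully nonlinear equation.
\end{remark}

The proofs start from the description of a toric vector bundle as a piecewise linear map $\Phi$ from $N_\R$ to a building, due to Klyachko \cite{Kl} and Kaveh-Manon \cite{KM}. We replace $\Phi$ by a harmonic map at bounded distance, and the multi-section is the multi-valued differential of that map. We rely on the regularity theorem of Gromov-Schoen \cite{GS}, in the form proved by Breiner-Dees-Mese \cite{BDM}. Section \ref{sec:reg} shows that the differential is continuous and has the right ends. Section \ref{sec:real} proves Theorem \ref{introA} by pinning the harmonic map along two balls. Section \ref{sec:stable} shows that stability allows the pins to be omitted.

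\begin{remark}
The link between harmonic maps to buildings and spectral covers is developed in \cite{KNPS}. Harmonic maps of infinite energy into buildings are constructed in \cite{BDDM}. The use of non-Archimedean metrics in the Thomas-Yau problem belongs to the program of \cite{HKKP}. Our existence proof adapts Donaldson's Dirichlet problem \cite{Do} and the blow-up argument of Uhlenbeck-Yau \cite{UY}.

For line bundles, Question \ref{q2} has been studied with the nonlinear equation; see \cite{CY,St}. In higher rank, special multi-sections arise as limits of connections in Fukaya's conjecture \cite{Fu}, studied for 4-tori and K3 surfaces in \cite{Ni,DJZ}. The difficulty caused by branching is pointed out in \cite{CZ}. Other work on the multi-sections of \cite{OS} includes \cite{Su,NS}.
\end{remark}

\section{Preliminaries}

\subsection{Norms}
Let $V$ be a $\Bbbk$-vector space of dimension $r$. A \emph{norm} on $V$, written additively, is a function $p:V\to\R\cup\{-\infty\}$ such that
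$$p\Big(\sum c_ie_i\Big)=\max\{p(e_i):c_i\ne0\}$$
for some basis $(e_i)$, called \emph{orthogonal} for $p$. In other words, it is a filtration indexed by $\R$. Norms pass to subspaces, quotients, direct sums and exterior powers. We can add a constant to a norm or multiply it by a positive number. Let $o$ be the norm that vanishes on $V\setminus0$.

Any two norms $p,q$ have a common orthogonal basis. Let $s_1\ge\dots\ge s_r$ be the numbers $p(e_i)-q(e_i)$, and put
$$S_k(p,q)=s_1+\dots+s_k,\qquad d(p,q)=\Big(\sum s_i^2\Big)^{1/2}.$$
The space $\cN(V)$ of norms is a complete CAT(0) Euclidean building: it is the product of a line with the cone over the Tits building of $V$. An apartment consists of the norms with a given orthogonal basis. The operations above are Lipschitz.

Write $e_I=\bigwedge_{i\in I}e_i$. For a subspace $W$, let $F_W(p)$ be the norm of a generator of $\det W$. We call $p$ \emph{trace-free} if $F_V(p)=0$. The following facts are elementary.
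\begin{enumerate}
\item[(N1)] If $(e_i)$ is orthogonal for $p$, then $F_W(p)$ is the maximum of $p(e_J)$ over the nonzero Pl\"ucker coordinates $J$ of $W$. A maximizing $J$ is called \emph{leading} for $W$. In that case $W$ has an orthogonal basis $e_j+\sum_{i\notin J}c_{ji}e_i$, $j\in J$, where $c_{ji}\ne0$ only if $p(e_i)\le p(e_j)$.
\item[(N2)] $S_k(p,q)$ is the maximum of $p-q$ on $\bigwedge^kV\setminus0$. If $(e_i)$ is orthogonal for $q$, the maximum is attained at some $e_I$.
\item[(N3)] If $V=\bigoplus V_a$, the \emph{defect} $\sum F_{V_a}(p)-F_V(p)$ is at least $d(p,\bigoplus p|_{V_a})$. When it vanishes, we say that $p$ \emph{splits}. If $W$ and $W'$ have unique leading sets, and these are complementary, then $V=W\oplus W'$ and $p$ splits.
\end{enumerate}

A map $u$ to $\cN(V)$ is \emph{diagonal} on a set if it has a fixed orthogonal basis there. The functions $\varphi_i=u(e_i)$ are then its \emph{potentials}. A locally Lipschitz map from a manifold is \emph{piecewise diagonal} if, up to a null set, the domain is a countable union of sets on which it is diagonal with potentials that extend smoothly. Its \emph{spectrum} $\{d\varphi_1,\dots,d\varphi_r\}$ is defined almost everywhere, and its energy density is $|du|^2=\sum|d\varphi_i|^2$. By (N1), restriction to a subspace preserves this class of maps.

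\begin{lemma}\label{lem:match}
Let $u,u'$ be piecewise diagonal. At almost every point, their spectra can be ordered so that $ds_k(u,u')=d\varphi_k-d\varphi'_k$ for all $k$.
\end{lemma}
\begin{proof}
On a product of two apartments, (N1) and (N2) express $S_k$ as a maximum of linear functions $\sum_I\varphi_i-\sum_J\varphi'_j$ with $|I|=|J|=k$. On a full-dimensional domain of linearity of all the $S_k$, let $(I_k,J_k)$ be the maximizing pairs. If every $\varphi_i$ moves by at most $\varepsilon$, then $s_k=S_k-S_{k-1}$ moves by at most $\varepsilon$. This forces $I_{k-1}\subset I_k$, and likewise $J_{k-1}\subset J_k$. The closures of these domains cover the product.
\end{proof}

\subsection{Toric vector bundles and stability}
Whatever the field $\Bbbk$, the analysis takes place on the complex manifold $X$ defined by $\Sigma$. Let $T\subset X$ be the open orbit, $U_\sigma$ the affine charts, and $D_\rho$ the divisor of a ray $\rho$ with generator $v_\rho$. Maps on $N_\R$ are regarded as maps on $T$ through $\xi=-\log|z|$.

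The K\"ahler form $\omega$ is invariant under the compact torus. For each maximal cone $\sigma$ there is $y_\sigma\in M_\R$ such that $\psi-y_\sigma$ is smooth on $U_\sigma$. The function $\psi_0=\max y_\sigma$ equals $y_\sigma$ exactly on $\sigma$, and $\psi-\psi_0$ is bounded. After adding a linear function we have $\psi_0\ge c|\xi|$ with $c>0$.

Normalize the Laplacian of $X$ so that $\Delta=\sum\psi^{ij}\partial_i\partial_j$ on functions of $\xi$. Then $\Delta\psi=n$. Each $m\in M_\R$ is harmonic on $T$, and the Poincar\'e-Lelong formula gives
\begin{equation}\label{eq:PL}
\Delta m=-\sum_{\rho\subset\sigma}m(v_\rho)\,\nu_\rho\quad\text{on }U_\sigma.
\end{equation}
Here $\nu_\rho$ is a fixed positive multiple of $\omega^{n-1}|_{D_\rho}$. We denote its mass by $c_\rho$.

A toric vector bundle $\cE$ with fiber $V$ at the identity is the same as a \emph{Klyachko map} $\Phi:N_\R\to\cN(V)$ \cite{Kl,KM}. This is a map that is diagonal on each maximal cone $\sigma$, in a basis $(e_{\sigma,i})$, with linear potentials $m_{\sigma,i}\in M$. Our convention is that the sections $\chi^{m_{\sigma,i}}e_{\sigma,i}$ form a frame on the chart of $\sigma$. A subspace $W$ defines a toric subbundle when each of these bases can be chosen to contain a basis of $W$. We also use \emph{real} Klyachko maps, with $m_{\sigma,i}\in M_\R$. Put
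$$\deg W=-\sum_\rho c_\rho F_W(\Phi(v_\rho)).$$
The map $\Phi$ is \emph{stable} if $\deg W/\dim W<\deg V/r$ for all $0\ne W\subsetneq V$. Over $\mathbb C$ this is ordinary slope stability \cite{Ko}.

The \emph{trace-free part} $\Phi^0=\Phi-\frac1rF_V(\Phi)$ is a real Klyachko map, and it is stable exactly when $\Phi$ is. By Hodge theory there is a function $h_\Phi$ on $N_\R$ such that $\Delta h_\Phi$ is constant and $h_\Phi-\frac1r\sum_im_{\sigma,i}$ is smooth on $U_\sigma$ for every $\sigma$. By \eqref{eq:PL}, the constant depends only on the slope $\deg V/r$. The maps $\Phi^0+h_\Phi$ and $\Phi$ are at bounded distance.

\subsection{Harmonic maps}
A map from a Riemannian manifold to $\cN(V)$ is \emph{harmonic} if it locally minimizes energy. We use three results.
\begin{enumerate}
\item[(H1)] \cite{KS,Se} On a compact domain with smooth boundary, the Dirichlet problem has a unique solution. It is continuous up to the boundary if the data are Lipschitz. A harmonic map satisfies $\Delta d^2(u,p)\ge2|du|^2$ for every $p$. It obeys interior Lipschitz bounds depending only on the domain and the diameter of the image.
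\item[(H2)] \cite[Theorem 1]{Fr} If $\operatorname{Ric}\ge-K$ and $u$ is harmonic, then $\Delta|du|^2\ge-2K|du|^2$ weakly.
\item[(H3)] \cite[Theorem 1.1]{BDM} Outside a closed set of Hausdorff codimension at least 2, a harmonic map to a Euclidean building, locally finite or not, locally takes values in one apartment.
\end{enumerate}
We call the points outside this set \emph{regular}. Near them $u$ is diagonal with harmonic potentials. Harmonicity is preserved by adding a harmonic function, by direct sums, and by passing to a summand. By uniqueness, invariant Dirichlet data on $T$ have invariant solutions.

\begin{lemma}\label{lem:sub}
Let $u,u'$ be locally Lipschitz. Suppose that they are locally diagonal with harmonic potentials outside a closed set of codimension at least 2. Then $F_W(u)$, $S_k(u,u')$ and $d(u,u')$ are subharmonic, and $F_V(u)$ is harmonic.
\end{lemma}
\begin{proof}
Outside that set, each function is locally a convex function of harmonic ones, and $F_V(u)$ is their sum. Closed sets of codimension at least 2 are removable for locally Lipschitz subharmonic functions.
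\end{proof}

Comparing with the solution of a Dirichlet problem, we get two consequences. First, a locally uniform limit of harmonic maps is harmonic. Second, a bounded harmonic map on the complement of a divisor extends harmonically. Indeed, bounded subharmonic functions extend across divisors. So the map has locally finite energy by (H1), and its distance to the minimizer with the same boundary values vanishes.

Finally, let $f$ be bounded and subharmonic near $y\in X$, and let $B_\delta$ be the ball of radius $\delta$ about $y$. Then $f$ tends to $\limsup_yf$ in mean on $B_\delta$ as $\delta\to0$, and
\begin{equation}\label{eq:riesz}
\delta^{2-2n}\int_{B_\delta}\Delta f\to0,\qquad\delta^{2-2n}\int_{B_\delta}|df|^2\to0.
\end{equation}
The second limit follows from the first, applied to $(f-\inf f)^2$.

\section{Lagrangian multi-sections and their sheaf quantization}\label{sec:LMS}

We identify $T^*N_\R=N_\R\times M_\R$ with $Y$ by $(\xi,x)\mapsto(x,-\xi)$.

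\begin{definition}
A \emph{Lagrangian multi-section of degree $r$} is a continuous map $\xi\mapsto L_\xi$ from $N_\R$ to $\operatorname{Sym}^r(M_\R)$ with the following property. Outside a closed set $Z$ of Hausdorff dimension at most $n-2$, it is locally $\{d\varphi_1,\dots,d\varphi_r\}$ for smooth functions $\varphi_i$, and any two of these sheets are disjoint or equal. We write $L\subset Y$ for its graph. We call it
\begin{itemize}
\item \emph{reduced} if the sheets are pairwise disjoint;
\item \emph{special} if $\Delta\varphi_i=c$ on all sheets, for one constant $c$;
\item \emph{admissible} if it is bounded in $M_\R$ and $L^\infty\subset\Lambda_\Sigma^\infty$.
\end{itemize}
The last inclusion has the following meaning. If $(\xi_j,x_j)\in L$, $|\xi_j|\to\infty$, $x_j\to x$, and $\xi_j/|\xi_j|$ converges to a point in the relative interior of $\tau$, then $x\in M+\tau^\perp$. The ends of $L$ are \emph{prescribed by $\cE$} if, moreover, $x\in m_{\sigma,i}+\tau^\perp$ for some $i$ and some $\sigma\supset\tau$.
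\end{definition}

\begin{remark}\label{rem:slag}
The semi-flat mirror of $\omega$, with $B$-field $\frac cn\omega$, carries the volume form
$$\Omega=\bigwedge_j\Big(d\,\partial_j\psi+\sqrt{-1}\,d\big(x_j-\tfrac cn\partial_j\psi\big)\Big);$$
compare \cite{LYZ}. Let $\lambda_j$ be the eigenvalues of $(\psi'')^{-1}\varphi''-\frac cn$. The phase of $\Omega$ on the graph of $d\varphi$ is $\sum\arctan\lambda_j$, while $\sum\lambda_j=\Delta\varphi-c$. For $n=2$, one vanishes exactly when the other does. For general $n$, the second is the leading term of the first when $\omega$ is scaled up with the $B$-field fixed.
\end{remark}

We use sheaves of $\Bbbk$-vector spaces on $N_\R\times\R$, with coordinate $t$ on $\R$. The graph of $d\varphi$ is quantized by $\Bbbk_{\{t+\varphi\ge0\}}$. For a Lipschitz map $u:N_\R\to\cN(V)$, let $\cQ_u$ be the quotient of the constant sheaf $V$ with stalks
$$(\cQ_u)_{(\xi,t)}=V/\{v:t+u(\xi)(v)<0\}.$$
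Where $u$ is diagonal, $\cQ_u=\bigoplus\Bbbk_{\{t+\varphi_i\ge0\}}$.

\begin{definition}
A \emph{brane} on an admissible multi-section $L$ is an object $\cF\in D^b(N_\R\times\R)$ such that
\begin{enumerate}
\item every nonzero covector in $SS(\cF)$ is a positive multiple of $dt+x$ with $(\xi,x)\in L$;
\item locally over $N_\R\setminus Z$ we have $\cF\cong\bigoplus\Bbbk_{\{t+\varphi_i\ge0\}}$, where the $d\varphi_i$ are the sheets.
\end{enumerate}
It is \emph{mirror to $\cE$} if it is isomorphic to $\cQ_\Phi$ in Tamarkin's category \cite{Ta,GuS}. This means that, for some $a$, each of the two objects maps to the translate of the other by $a$ in $t$, and both composites are the canonical morphisms to the translates by $2a$.
\end{definition}

Condition (2) expresses the canonical grading of \cite{OS}, with rank one on each sheet. To see that ``mirror'' has its usual meaning, consider the Fourier-Legendre transform. It pulls back along $(x,\xi,t)\mapsto(\xi,t-\langle x,\xi\rangle)$ and then takes compactly supported cohomology in $\xi$. It is an equivalence between the Tamarkin categories of $N_\R$ and $M_\R$ \cite{Ta}. The next computation is close to those in \cite{FLTZ1,Zh}.

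\begin{proposition}
The Fourier-Legendre transform of $\cQ_\Phi$ is $\kappa(\cE)[-n]\boxtimes\Bbbk_{\{t\ge0\}}$.
\end{proposition}
\begin{proof}
Resolve $\cQ_\Phi$ by the \v Cech complex of the cover of $N_\R$ by closed maximal cones. The term of an intersection $\tau\subset\sigma$ is the sum of the constant sheaves on $\{\xi\in\tau,\ t+m_{\sigma,i}(\xi)\ge0\}$. The transform of one summand has stalk
$$R\Gamma_c\big(\{\xi\in\tau:\langle x-m_{\sigma,i},\xi\rangle\le t\}\big).$$
This polyhedron contains no line. So the stalk is $\Bbbk$ if the polyhedron is compact and nonempty, and is zero otherwise. The first case occurs exactly when $t\ge0$ and $x\in m_{\sigma,i}+\Int\tau^\vee$. Restriction to $\xi=0$ embeds every transformed term in $V\boxtimes\Bbbk_{\{t\ge0\}}$, compatibly with the \v Cech maps. Up to the shift by $n$, this is the complex of costandard sheaves that defines $\kappa(\cE)$ in \cite{FLTZ1}.
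\end{proof}

\begin{proposition}\label{prop:brane}
Every brane is of the form $\cQ_u$, where $u$ is Lipschitz and is locally diagonal outside $Z$ with spectrum $L$. It is mirror to $\cE$ if and only if $d(u,\Phi)$ is bounded after a linear identification of the underlying vector spaces.
\end{proposition}
\begin{proof}
Let $C$ bound $L$ in $M_\R$. By \cite[Proposition 5.2.3]{KaS}, $\cF$ is pulled back from the $\gamma$-topology of the cone $\gamma=\{t\le-C|\xi|\}$. So there are natural maps $\cF_z\to\cF_{z'}$ for $z'\in z+\Int\gamma$. Moreover $\cF_z=\varinjlim\cF_{z_j}$ whenever $z_j\to z$ and $z_{j+1}\in z_j+\Int\gamma$.

We can take the $z_j$ over $N_\R\setminus Z$, and a generic segment in $N_\R$ misses $Z$. Condition (2) then shows that $\cF$ lies in degree 0, that the natural maps are surjective, and that the $\varphi_i$ remain bounded near each point of $Z$. Hence, locally in $\xi$, the sheaf $\cF$ vanishes for $t\ll0$ and is locally constant for $t\gg0$. As $N_\R$ is contractible, $\cF$ is a quotient of a constant sheaf $V$. The kernel defines $u$, and the natural maps show that $u$ is Lipschitz.

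A morphism from $\cQ_u$ to the translate $\cQ_{\Phi-a}$ is determined by its restriction to $t\gg0$. It is the same as a linear map $\alpha$ with $\Phi(\alpha v)\le u(v)+a$ everywhere. This gives the second assertion.
\end{proof}

\section{Multi-sections from harmonic maps}\label{sec:reg}

\subsection{The splitting lemma}
The following lemma and Proposition \ref{prop:inner} are variants of the local product theorems of \cite{GS,BDM}. We give direct proofs, since we need uniform constants near the toric boundary.

\begin{lemma}\label{lem:split}
Fix covectors $m_1,\dots,m_r$ on $\R^{2n}$. There is $\varepsilon>0$ with the following property. Equip the unit ball $B_1$ with a metric that is $\varepsilon$-close to the Euclidean one in $C^3$. Let $u:B_1\to\cN(V)$ be harmonic, and let $l$ be diagonal with potentials $m_i+\mathrm{const}$. If $d(u,l)\le\varepsilon$, then $u$ splits on $B_{1/2}$ along the decomposition $V=\bigoplus V_a$ that groups the basis vectors with equal $m_i$.
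\end{lemma}
\begin{proof}
Put $|m|^2=\sum|m_i|^2$. For a union $A$ of groups, let $m_A=\sum_{i\in A}m_i$, and let $F_A$ be $F_W(u)$ for the corresponding subspace $W$. The function
$$G=\sum_A\big(F_A+F_{A^c}-F_V(u)\big)$$
is nonnegative and subharmonic. We show that it vanishes on $B_{1/2}$. Errors $o(1)$ refer to $\varepsilon\to0$.

\emph{Step 1: $|du|^2\le|m|^2+o(1)$ on $B_{3/4}$.} By (H1) and (H2), $|du|^2+C\varepsilon|x|^2$ is bounded and subharmonic on $B_{15/16}$. Let $\eta_x$ be a fixed radial bump of mass one and radius $1/8$, centered at $x$. The mean value inequality and (H1) give
$$|du|^2(x)\le\int\eta_x|du|^2+o(1)\le\tfrac12\int d^2(u,l(0))\,\Delta\eta_x+o(1)=|m|^2+o(1).$$
The last equality holds because $d^2(u,l(0))=\sum m_i^2+o(1)$.

\emph{Step 2: there is $\beta>0$ such that $G=0$ at almost every point where $|du|^2\le|m|^2+\beta$ and $|dF_A-m_A|\le\beta$ for all $A$.} Let $\mu_1,\dots,\mu_r$ be the spectrum at such a point. Almost everywhere, $dF_A=\sum_J\mu_j$ for every leading set $J$.

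Consider first the limiting case $\beta=0$. Then each $m_A$ is a sum of $|A|$ of the $\mu_j$. So for every vector $e$, the numbers $\mu_j(e)$ majorize the numbers $m_i(e)$. Hence the quadratic form $\sum\mu_j(e)^2-\sum m_i(e)^2$ is nonnegative. Its trace is at most zero, so it vanishes. By strict convexity, the two multisets coincide for every $e$.

Now fix $e$ separating the distinct $m_i$. By compactness, the $\mu_j(e)$ are as close as we like to the $m_i(e)$ when $\beta$ is small. Let $A$ be an upper set for the order given by $m_i(e)$. The only possible leading set for $A$ consists of the $|A|$ largest $\mu_j(e)$, and the only one for $A^c$ is its complement. By (N3), $u$ splits along $A$ and $A^c$. This holds for all upper sets, so $u$ splits along $\bigoplus V_a$, and $G=0$.

\emph{Step 3: iteration.} Let $B^k$ be the ball of radius $\frac12+2^{-k-2}$, and let $\hat B^k$ be the ball midway between $B^k$ and $B^{k+1}$. Put $a_k=\sup_{B^k}G$, so that $a_0\le C\varepsilon$. Let $H_A^k$ be the harmonic function equal to $F_A$ on $\partial B^k$. Both $F_A$ and $G-F_A$ are subharmonic, and $G\ge0$. Therefore
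$$0\le H_A^k-F_A\le a_k\quad\text{on }B^k.$$
In particular $|H_A^k-H_A^{k-1}|\le a_{k-1}$ on $B^k$. Also, $H_A^0$ is within $C\varepsilon$ of an affine function with differential $m_A$. The gradient estimate and the Caccioppoli inequality give
$$\sup_{\hat B^k}|dH_A^k-m_A|\le C\varepsilon+C\sum_{j<k}2^ja_j,\qquad\int_{\hat B^k}|dF_A-dH_A^k|^2\le C4^ka_k^2.$$
As long as the first bound is at most $\beta/2$, Steps 1 and 2 show that $\{G>0\}\cap\hat B^k$ has measure at most $C4^ka_k^2$. The mean value inequality then yields
$$a_{k+1}\le C2^{(2n+2)k}a_k^3.$$
For small $\varepsilon$, induction gives $a_k\le2^{-(2n+2)k}a_0$, and the first bound stays below $\beta/2$. So $G=0$ on $B_{1/2}$.
\end{proof}

\begin{remark}\label{rem:unif}
Let the $m_i$ range over a bounded set. Partition the basis into two parts whose covectors are at distance at least a fixed $\gamma>0$. By compactness, a single $\varepsilon$ gives the splitting along these two parts.
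\end{remark}

\subsection{The inner part}

\begin{proposition}\label{prop:inner}
Let $u$ be harmonic near $x_0\in T$. Then $u=\bigoplus u_a$ near $x_0$, where the spectrum of each $u_a$ tends to a single covector as $x\to x_0$ through regular points.
\end{proposition}
\begin{proof}
We use induction on $r$, and may assume that $u$ is trace-free. Let $w_0=\limsup_{x_0}|du|^2$. If $w_0=0$ there is nothing to prove. Otherwise it suffices to find a nontrivial splitting near $x_0$.

In normal coordinates put $u_\delta(x)=\delta^{-1}u(\delta x)$. On each fixed ball its Lipschitz constant is at most $\sqrt{w_0}+o(1)$ as $\delta\to0$. By (H2), $|du|^2+C|x|^2$ is subharmonic, and at regular points the classical Bochner formula applies to it. By \eqref{eq:riesz}, on each fixed ball we get $|du_\delta|^2\to w_0$ in mean and $\int\sum|\nabla^2\varphi_i|^2\to0$.

Almost every line misses the singular set. So, by the Poincar\'e inequality, the spectrum of $u_\delta$ converges locally in measure to a constant $\{m_1,\dots,m_r\}$ along a sequence $\delta\to0$. The $m_i$ are not all equal, since $\sum m_i=0$ and $\sum|m_i|^2=w_0$.

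Choose coordinates $(s,x')$ such that $e=\partial_s$ separates the distinct $m_i$, and fix a large number $\ell$. Call a segment $[-\ell,\ell]\times\{x'\}$ with $|x'|\le1$ \emph{good} if it consists of regular points and the spectrum is uniformly $o(1)$-close to $\{m_i\}$ along it. By Fubini's theorem, the bad $x'$ have measure $o(1)$. Along a good segment every sheet is labelled by one of the $m_i$. By (N1), the one-sided slopes of $F_W(u_\delta)$ are $o(1)$-close to numbers $\sum_Jm_j(e)$, and \emph{this number can only increase with $s$}.

Fix one good segment. For an upper set $A$ of labels, let $W_A$ be spanned by the local basis vectors at $s=-\ell$ with labels in $A$. Let $W'_A$ be spanned by those at $s=\ell$ with labels outside $A$. Along this whole segment, $F_{W_A}$ has the largest possible slope and $F_{W'_A}$ has the smallest.

On any other good segment, the values of these functions differ from those on the first by at most $C$, independently of $\ell$. Any other slope differs from the extreme one by a fixed amount, and slopes are monotone. So both slopes are still extreme for $|s|\le\ell-C'$. We take $\ell>C'+1$.

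At the points of $B_1$ on good segments, $W_A$ and $W'_A$ therefore have unique and complementary leading sets. By (N3) the two flags are opposite, and they define a decomposition $V=\bigoplus V_a$ along which $u_\delta$ splits at these points. At almost all of them, the spectrum of $u_\delta|_{V_a}$ is $o(1)$-close to the label $m_a$.

Thus the defect, and the differentials of the maps $u_\delta|_{V_a}-m_a$, tend to zero in measure on $B_1$. These maps and the defect are uniformly Lipschitz. Hence $u_\delta$ is uniformly $o(1)$-close to a map $l$ as in Lemma \ref{lem:split}, and the lemma gives the splitting.
\end{proof}

\subsection{The outer part}
Let $y\in X$ lie in the orbit of a cone $\tau$, and let $\sigma\supset\tau$ be maximal. Choose coordinates $z_1,\dots,z_n$ on $U_\sigma$ such that $v_1,\dots,v_q$ span $\tau$, and put $\xi_j=-\log|z_j|$. Given a real Klyachko map $\Phi$, group the $e_{\sigma,i}$ according to the functions $\sum_{j\le q}m_{\sigma,i}(v_j)\xi_j$. This gives $V=\bigoplus V_a$ and distinct functions $\chi_a$.

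\begin{proposition}\label{prop:outer}
Let $u:N_\R\to\cN(V)$ be harmonic outside a compact set and at bounded distance from $\Phi$. Then $u=\bigoplus(\chi_a+w_a)$ near $y$, where the $w_a$ are harmonic on a full neighborhood of $y$ in $X$.
\end{proposition}
\begin{proof}
Put $w_a=u|_{V_a}-\chi_a$. These maps are bounded near $y$. Once we know that $u$ splits, they are harmonic off the divisor, and so they extend.

\emph{Step 1: for each $\varepsilon>0$ there are norms $p_a$ such that $u$ is within $\varepsilon$ of $l=\bigoplus(\chi_a+p_a)$ near $y$.} The functions $S_k(w_a,o)$ are bounded, and they are subharmonic by (N2). By \eqref{eq:riesz} and Lemma \ref{lem:match},
$$\delta^{2-2n}\int_{B_\delta}|dw_a|^2\to0.$$
By the Poincar\'e inequality, there are $p_a=p_a(\delta)$ such that the mean of $d(w_a,p_a)$ on $B_\delta$ tends to zero.

At a regular point, choose a leading set $J_a$ for each $V_a$. Almost everywhere, the covectors $d\varphi_j-d\chi_a$ with $j\in J_a$ form the spectrum of $w_a$. For $a\ne b$ we have $|d\chi_a-d\chi_b|\ge c/\delta$ on $B_\delta$. So wherever all $|dw_a|<c/(2\delta)$, the $J_a$ are disjoint and the defect vanishes. The remaining points form a vanishing proportion of $B_\delta$, and the defect is bounded. Hence the mean of $d(u,l)$ on $B_\delta$ tends to zero. This function is bounded and subharmonic, so its supremum on $B_{\delta/2}$ tends to zero.

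\emph{Step 2.} We prove the following by induction on $k$. Let $J\subset\{1,\dots,q\}$ have $k$ elements, and let $x\in T$ be close enough to $y$ and satisfy
\begin{equation}\label{eq:region}
\max_{j\in J}|z_j|\le2^{q-k}\min_{j\le q,\ j\notin J}|z_j|.
\end{equation}
Then $u(x)$ splits according to the values of the $m_{\sigma,i}$ on $\{v_j:j\in J\}$. The case $k=0$ is trivial, and the case $k=q$ proves the proposition.

Let $\delta=|z_{j_0}(x)|$ be the maximum in \eqref{eq:region}, and put $J'=J\setminus\{j_0\}$. Let $B$ be the ball of radius $\theta\delta$ about $x$, with $\theta$ small and fixed. All points of $B\cap T$ satisfy \eqref{eq:region} for $J'$, so $u$ splits there according to $J'$. From each summand subtract its common potential in the variables $\xi_j$, $j\in J'$. The result is bounded, so it extends harmonically to $B$.

Rescale $B$ to the unit ball and divide all norms by $\theta$. For $j\le q$ outside $J'$ we have $|z_j(x)|\ge2^{-q}\delta$. So $\xi_j/\theta$ becomes an affine function with bounded differential, up to an error $O(\theta)$. These differentials involve different coordinates, and the one for $j_0$ has length bounded below. By Step 1, each summand is within $C\theta+\varepsilon/\theta$ of a diagonal map with affine potentials. Choose $\theta$ small, and then $\varepsilon$. Remark \ref{rem:unif} now splits each summand at $x$ according to the values on $v_{j_0}$.
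\end{proof}

\begin{theorem}\label{thm:multi}
Let $\Phi$ be the Klyachko map of $\cE$, and let $u:N_\R\to\cN(V)$ be at bounded distance from $\Phi$. Suppose that $u-h_\Phi$ is harmonic outside a compact set. Suppose also that, near every point, it is either harmonic, or diagonal with smooth potentials whose pairwise differences are Morse functions. Then the spectrum of $u$ extends to an admissible multi-section $L$ with ends prescribed by $\cE$, and $\cQ_u$ is a brane on $L$ that is mirror to $\cE$.
\end{theorem}
\begin{proof}
The spectrum extends continuously by Proposition \ref{prop:inner}. The critical set of a nonconstant harmonic function has codimension at least 2 \cite{HHHN}. With (H3), this shows that the points where two distinct sheets meet, or where $u$ is not regular, form a set of codimension at least 2. The set is invariant under the compact torus, so its image $Z$ in $N_\R$ has dimension at most $n-2$.

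Apply Proposition \ref{prop:outer} to $u-h_\Phi$ and $\Phi^0$. The maps $w_a$ are Lipschitz for the K\"ahler metric. Each vector of $N_\R$ defines a smooth vector field on $X$, which vanishes at $y$ if the vector lies in $\tau$. So the spectrum of $u$ is bounded near $y$, and its restriction to $\tau$ tends to $\{m_{\sigma,i}|_\tau\}$. If $\xi_j\to\infty$ in a direction interior to a cone $\tau'$, then every limit point $y$ lies in the orbit of some $\tau\supset\tau'$. As $X$ is compact, $L$ is admissible and has the stated ends.

It remains to check the singular support at a point $\xi_0\in Z$. By Proposition \ref{prop:inner}, $u=\bigoplus u_a$ near $\xi_0$, and there are $m_a\in L_{\xi_0}$ such that $u_a-m_a$ is $\varepsilon$-Lipschitz on a small neighborhood, for any $\varepsilon>0$. So $\cQ_{u_a-m_a}$ is locally pulled back from the $\gamma$-topology of $\{t\le-\varepsilon|\xi|\}$. By \cite[Proposition 5.2.3]{KaS}, nonzero covectors of $SS(\cQ_{u_a})$ over $\xi_0$ are positive multiples of $dt+x$ with $|x-m_a|\le\varepsilon$. Let $\varepsilon\to0$. The brane is mirror to $\cE$ by Proposition \ref{prop:brane}.
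\end{proof}

\section{The Lagrangian realization problem}\label{sec:real}

Both existence proofs use the following barrier.

\begin{lemma}\label{lem:barrier}
For each real Klyachko map $\Phi$ there is $b>0$ such that $S_k(u,\Phi)+b\psi_0$ is subharmonic wherever $u$ is harmonic.
\end{lemma}
\begin{proof}
Write $m_{\sigma,I}=\sum_{i\in I}m_{\sigma,i}$. As $\Phi$ is Lipschitz,
$$\Phi(e_{\sigma,I})-m_{\sigma,I}\le C\operatorname{dist}(\cdot,\sigma)\le b(\psi_0-y_\sigma)$$
for large $b$. Hence (N2) gives
$$S_k(u,\Phi)+b\psi_0=\max_{\sigma,\ |I|=k}\big(u(e_{\sigma,I})-m_{\sigma,I}+by_\sigma\big),$$
with the maximum at $\xi$ attained for a cone containing $\xi$. Each term is subharmonic by Lemma \ref{lem:sub}.
\end{proof}

\begin{theorem}\label{thm:A}
Every toric vector bundle $\cE$ of rank $r$ is mirror to a brane on a reduced admissible multi-section of degree $r$ with ends prescribed by $\cE$.
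\end{theorem}
\begin{proof}
Choose disjoint closed balls $B_\pm\subset N_\R$, with complement $\mathcal O$. Fix a basis $(e_i)$ and distinct real numbers $a_i$ with sum zero. Let $p(s)$ be the norm with orthogonal basis $(e_i)$ and values $sa_i$.

Take $b$ as in Lemma \ref{lem:barrier} for $\Phi^0$. Solving a Poisson equation on $X$, we can add a smooth invariant function to $b\psi$ to obtain a function $\lambda$ whose Laplacian on $T$ is supported over $B_+$. Then $\lambda$ is harmonic on $\mathcal O$, and $\lambda-b\psi_0$ is bounded. We may assume $\lambda\ge c(1+|\xi|)$ with $c>0$.

For $A>0$ and large $R$, let $u_{A,R}$ be harmonic on $\mathcal O\cap\{|\xi|<R\}$, equal to $p(\pm A)$ on $\partial B_\pm$ and to $\Phi^0$ on $|\xi|=R$. It is trace-free. The maximum principle for $S_1(u_{A,R},\Phi^0)+b\psi_0-\lambda$ gives
$$d(u_{A,R},\Phi^0)\le C_A,$$
independently of $R$. For $R<R'$, the function $d(u_{A,R},u_{A,R'})$ is subharmonic and vanishes on $\partial B_\pm$. So it is at most $C'_A\lambda/R$. Therefore $u_{A,R}$ converges locally uniformly to a harmonic map $u_A$ on $\mathcal O$, at bounded distance from $\Phi^0$.

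Let $f_R$ be the harmonic function equal to $\pm1$ on $\partial B_\pm$ and to $0$ on $|\xi|=R$. In the same way $f_R$ converges to a harmonic function $f$, and $|f|<1$ on $\mathcal O$. The function $d(u_{A,R},p(Af_R))$ is subharmonic, vanishes on $\partial B_\pm$, and is at most $C|\xi|$ on $|\xi|=R$. Hence
\begin{equation}\label{eq:pin}
d(u_A,p(Af))\le C\lambda,\qquad\text{with $C$ independent of $A$.}
\end{equation}

By the Hopf lemma, $df\ne0$ on spheres $\Gamma_\pm$ slightly larger than $\partial B_\pm$. Around a point $x$ over $\Gamma_\pm$, rescale the ball of radius $A^{-1/2}$ to unit size and divide $u_A$ by $A^{1/2}$. By \eqref{eq:pin}, the result is within $O(A^{-1/2})$ of a diagonal map with affine potentials and distinct differentials $a_i\,df(x)$. Take $A$ large. By Remark \ref{rem:unif}, $u_A$ is diagonal in the basis $(e_i)$ near $\Gamma_\pm$. Its potentials there are harmonic, and their differentials are pairwise distinct by the gradient estimate.

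Replace $u_A$ inside $\Gamma_\pm$ by a diagonal map whose potentials extend these smoothly and have Morse differences. Add $h_\Phi$ and apply Theorem \ref{thm:multi}. Outside the two spheres the regular set is connected. By unique continuation, two sheets that agree on an open subset of it would force a repeated sheet near $\Gamma_\pm$. So the multi-section is reduced.
\end{proof}

\section{SYZ mirror to stable toric vector bundles}\label{sec:stable}

\subsection{Degrees and subharmonic functions}

\begin{lemma}\label{lem:deg}
Let $\Psi$ be subharmonic on $T$, and let $a_\rho\in\R$. Suppose that for each maximal cone $\sigma$ and each ray $\rho\subset\sigma$ there is $m\in M_\R$ such that $m(v_\rho)\le a_\rho$ and $\Psi-m$ is locally bounded above on $U_\sigma$. Then $\sum c_\rho a_\rho\ge0$. If equality holds, then $\Psi-\ell_\sigma$ is harmonic on $U_\sigma$, where $\ell_\sigma$ is the linear function with $\ell_\sigma(v_\rho)=a_\rho$ for $\rho\subset\sigma$.
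\end{lemma}
\begin{proof}
Each $\Psi-m$ extends to a subharmonic function on $U_\sigma$. So $\Psi\in L^1(X)$, and $\Delta\Psi$ is a measure with $\Delta\Psi\ge\Delta m$ on $U_\sigma$. By \eqref{eq:PL}, the measure $\Delta\Psi+\sum a_\rho\nu_\rho$ is nonnegative on every torus orbit. Its total mass is $\sum c_\rho a_\rho$, and on $U_\sigma$ it equals $\Delta(\Psi-\ell_\sigma)$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
If $\Phi$ is a stable trace-free real Klyachko map, there is a harmonic map $u:N_\R\to\cN(V)$ at bounded distance from $\Phi$.
\end{proposition}
\begin{proof}
Let $u_R$ be harmonic on $|\xi|<R$ and equal to $\Phi$ on $|\xi|\ge R$. It is trace-free, so $S_k:=S_k(u_R,\Phi)\ge0$. Put $M_k=\sup S_k$. Below, $K$ is a ball in $N_\R$, and $R$ is large in terms of $K$.

\emph{Step 1: bounded oscillation.} The function $S_k+b\psi_0$ is subharmonic on $|\xi|<R$. It dominates the convex function $b\psi_0$, with equality for $|\xi|\ge R$. So it is subharmonic on $T$. Thus $S_k+b(\psi_0-\psi)$ is a bounded function on $X$ with Laplacian at least $-bn$. The Green representation gives
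$$\|S_k-M_k\|_{L^1(X)}\le C,\qquad\|dS_k\|_{L^1(K)}\le C_K.$$
By Lemma \ref{lem:match}, $\|du_R\|_{L^1(K)}\le C_K$. The Poincar\'e inequality and the subharmonicity of $d(u_R,p)$ then bound the diameter of $u_R(K)$. With $p_R=u_R(0)$, we obtain
\begin{equation}\label{eq:osc}
d(u_R,p_R)\le C_K\ \text{on }K,\qquad|S_k(p_R,o)-M_k|\le C.
\end{equation}

\emph{Step 2: $M_1$ is bounded.} Suppose not. Along a sequence, and for a fixed $k$, the gap $g_R=s_k(p_R,o)-s_{k+1}(p_R,o)$ tends to infinity. Let $W_R$ be the step of dimension $r-k$ in the filtration $p_R$, and let $H_R$ be the kernel of $\bigwedge^kV\to\det(V/W_R)$. The norm $p_R$ equals $S_k(p_R,o)$ outside $H_R$, and is at most $S_k(p_R,o)-g_R$ on $H_R$.

Pass to a subsequence along which the finite set
$$\mathcal I=\{(\sigma,I):e_{\sigma,I}\notin H_R\}$$
is constant. Any two of the $e_{\sigma,I}$ indexed by $\mathcal I$ are proportional modulo $H_R$. By \eqref{eq:osc} and the ultrametric inequality, the functions
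$$u_R(e_{\sigma,I})-M_k,\qquad(\sigma,I)\in\mathcal I,$$
therefore coincide on $K$ once $R$ is large. They are subharmonic and uniformly Lipschitz on $K$, and bounded there. So a subsequence converges to a single subharmonic function $\Psi$ on $T$.

By (N2), $\Psi\le\Phi(e_{\sigma,I})$ for all $(\sigma,I)\in\mathcal I$. Hence $\Psi-m_{\sigma,I}$ is locally bounded above on $U_\sigma$. Now $(\sigma,I)\in\mathcal I$ exactly when $I^c$ is a nonzero Pl\"ucker coordinate of $W_R$ in the basis $(e_{\sigma,i})$. As $\Phi$ is trace-free, for $\rho\subset\sigma$ we get
$$\min_{I:\,(\sigma,I)\in\mathcal I}m_{\sigma,I}(v_\rho)=-F_{W_R}(\Phi(v_\rho)).$$
Lemma \ref{lem:deg} gives $\deg W_R\ge0=\deg V$, which contradicts stability.

\emph{Step 3: the limit.} By Step 2, $d(u_R,\Phi)\le C$, and the $u_R$ are locally uniformly Lipschitz. As $\cN(V)$ need not be locally compact, we use an ultrafilter on the values of $R$, along which $R\to\infty$. Put
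$$\varrho(x,p)=\lim d(u_R(x),p).$$
This has a unique minimizer $p=u(x)$. Indeed, $u(x)$ is the projection of the ultralimit of $u_R(x)$ to the closed convex subset $\cN(V)$ of its CAT(0) ultrapower. Projection is 1-Lipschitz, so $u$ is locally Lipschitz and $d(u,\Phi)\le C$.

Let $\varrho(x)$ be the minimum value. On a small ball, let $\tilde u$ be the harmonic map with the boundary values of $u$. The function $\varrho(x,\tilde u(x))$ is subharmonic, dominates $\varrho(x)$, and equals it on the boundary. So $\varrho(x)$ is subharmonic. It is bounded on $T$, hence constant. The maximum principle now gives $\varrho(x,\tilde u(x))=\varrho(x)$, so $\tilde u=u$. Thus $u$ is harmonic.
\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{thm:B}
A toric vector bundle $\cE$ is mirror to a brane on a special admissible multi-section if and only if it has a filtration by toric subbundles whose quotients are stable toric vector bundles of the same slope. The multi-section is unique, and its ends are prescribed by $\cE$.
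\end{theorem}
\begin{proof}
\emph{Existence.} By Theorem \ref{thm:multi}, it suffices to find $u$ at bounded distance from $\Phi$ with $u-h_\Phi$ harmonic. For stable $\cE$, apply Proposition \ref{prop:exist} to $\Phi^0$ and add $h_\Phi$.

Next let $0\to\cE_1\to\cE\to\cE_2\to0$ be an extension of bundles of equal slope, with fibers $W$, $V$, $V/W$ and Klyachko maps $\Phi_1,\Phi,\Phi_2$. Suppose that $u_1,u_2$ have been found. The slopes agree, so the maps $u_i-h_\Phi$ are harmonic.

Each maximal cone $\sigma$ gives a splitting $V\cong W\oplus V/W$ for which $\Phi=\Phi_1\oplus\Phi_2$ on $\sigma$. On the unit neighborhood of $\sigma$, the two sides are at bounded distance. Where two such neighborhoods overlap, the splittings differ by a map $\alpha:V/W\to W$, and it follows that
$$u_1(\alpha v)\le u_2(v)+A\quad\text{for all }v$$
with a constant $A$. The norm $(u_1-A)\oplus u_2$ is then the same in both splittings. These norms glue to the required map $u$, and we conclude by induction.

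\emph{Necessity.} By Proposition \ref{prop:brane}, the brane is $\cQ_{u+h_\Phi}$, with $u$ at bounded distance from $\Phi^0$. The potentials of $u$ have a common constant Laplacian. The locally Lipschitz function $F_V(u)$ is bounded on $T$, so this constant is zero. Hence Lemma \ref{lem:sub} applies to $u$.

We prove the following by induction on the rank. Let $\Theta$ be a real Klyachko map, and let $u$ be at bounded distance from it. If every $F_W(u)$ is subharmonic and $F_V(u)$ is harmonic, then $\Theta$ is an iterated extension of stable real Klyachko maps of degree zero. The case $\Theta=\Phi^0$ gives the assertion.

Put $a_\rho=F_W(\Theta(v_\rho))$. By (N1), $F_W(\Theta)$ is convex on each maximal cone, so $F_W(\Theta)\le\ell_\sigma$ on $\sigma$. Lemma \ref{lem:deg}, applied to $F_W(u)$, gives $\deg W\le0$. Applied to $\pm F_V(u)$, it gives $\deg V=0$.

If $\Theta$ is not stable, choose $0\ne W\subsetneq V$ of degree zero. By the equality case, $F_W(u)-\ell_\sigma$ is harmonic on $U_\sigma$, and so is bounded on $\sigma$. By homogeneity, $F_W(\Theta)=\ell_\sigma$ on $\sigma$. A maximum of linear functions that is linear on $\sigma$ equals one of them. So one set $J$ is leading for $W$ on all of $\sigma$, and (N1) gives an orthogonal basis on $\sigma$ that contains a basis of $W$. Thus $W$ defines a subbundle. Since $F_W(u)$ is harmonic and $F_{W'/W}=F_{W'}-F_W$ for $W'\supset W$, the induced maps on $W$ and $V/W$ satisfy the inductive hypothesis.

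\emph{Uniqueness.} Let two special branes mirror to $\cE$ be given by $u+h_\Phi$ and $u'+h_\Phi$. As we have just seen, Lemma \ref{lem:sub} applies to $u$ and $u'$. So the functions $S_k(u,u')$ are subharmonic on $T$. They are bounded, hence constant. By Lemma \ref{lem:match}, the two spectra agree almost everywhere. By continuity they agree everywhere.
\end{proof}

\begin{example}
The tangent bundle of $\mathbb P^n_{\mathbb C}$ is stable. For every toric K\"ahler form, it is therefore mirror to a brane on a unique special admissible multi-section of degree $n$.
\end{example}

\begin{example}
Semistability is not enough. Let $x\in\mathbb P^2$ be a fixed point, and consider the locally free extension
$$0\to\mathcal O\to\cE\to\mathcal I_x\to0.$$
It is toric and strictly semistable. Since $c_2(\cE)=1$, it is not an extension of two line bundles of degree zero. So $\cE$ is mirror to a multi-section by Theorem \ref{thm:A}, but not to a special one.
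\end{example}

\end{document}
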